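\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ve{\varepsilon}
\newcommand\bphi{\bar\phi}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cR{\mathcal R}
\newcommand\uc{u^{\mathrm c}}
\newcommand\us{u^{\mathrm s}}
\newcommand\ip[1]{\langle #1\rangle}
\newcommand\mom[1]{[\![#1]\!]}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{corollary}[assumption]{Corollary}
\newtheorem{remark}[assumption]{Remark}
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{lemma}[assumption]{Lemma}

\begin{document}
\title[Pathwise Energy Transport]{Pathwise Energy Transport in a Noisy
Harmonic Chain, Uniformly in Time}
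\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the harmonic chain with a noise of strength $\ve$ that conserves
energy and momentum. For arbitrary initial data of energy $O(\ve^{-1})$ we
prove that the Wigner distribution, without any averaging, follows the linear
phonon Boltzmann equation uniformly over all times, up to an explicit term
carried by macroscopic wave lengths. The error is of order $\ve$ for the mean
and of order $\ve^{1/(2m)}$ for the fluctuations, where $m$ measures the
degeneracy of the dispersion relation. The first rate is optimal, and so is the
second for generic couplings. For noise of fixed strength we prove that the
energy profile converges in probability to the solution of a fractional heat
equation, or of the heat equation if the chain is pinned.
\end{abstract}
\maketitle

\section{Introduction}

Much of what is rigorously known about heat conduction in chains of oscillators
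concerns harmonic chains in which a conservative noise imitates the
nonlinearity. In the model of Basile, Bernardin and Olla \cite{BBO} the noise
conserves both energy and momentum. Basile, Olla and Spohn \cite{BOS} proved
that, for noise of strength $\ve\gamma$ and on the space-time scale $\ve^{-1}$,
the averaged Wigner function converges to the solution of
\begin{equation}\label{boltz}
\partial_tW+\frac{\omega'(k)}{2\pi}\partial_xW
=\gamma\int_\T R(k,k')\big(W(x,k')-W(x,k)\big)\,dk' .
\end{equation}
Their theorem concerns expectations on bounded macroscopic time intervals, and
it gives no rate. The initial wave function $\psi$ must satisfy
$\E\psi=0$ and $\E\,\psi\otimes\psi=0$. Without pinning, its energy must not
concentrate at $k=0$.

Later work reached longer times. The large scale limit of \eqref{boltz} is a
fractional heat equation if there is no pinning \cite{JKO09,BB}. Komorowski and
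St\c{e}pie\'n \cite{KS} estimated the error in the kinetic limit. Their bound
grows polynomially in time, and in the unpinned case it involves a negative
moment of the energy spectrum. Jara, Komorowski and Olla \cite{JKO} derived the
fractional heat equation, and the heat equation for the pinned chain, directly
from the dynamics with noise of strength $\ve^s$, $0\le s<1$. They treat the
mean energy, integrated in time, under an $L^2$ bound on the energy spectrum,
and they leave convergence in probability as a question. Energy at $k=0$ is
studied in \cite{KO} and, without noise, in \cite{HLTT}.

Less is known about single realizations of the noise. The weak noise limit of
individual Fourier modes is identified in \cite{KOR}. Self-averaging is known
for several random Schr\"odinger equations \cite{Ch,Bu,GK}, and its rate depends
on the concentration of the data \cite{BP}. For chains whose noise does not
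conserve momentum there are laws of large numbers by Bernardin \cite{Be} and,
recently, by Komorowski, Olla and Simon \cite{KOS}. The latter concerns the time
integrated energy of a pinned chain with velocity flips, under a fourth moment
bound on the Fourier transform of the data. The momentum conserving case is
named there as a further direction.

We show that \eqref{boltz} describes single realizations, for all times and for
all data of energy $O(\ve^{-1})$. The only correction is an explicit term that
involves the initial energy at wave numbers $k=O(\ve)$. Uniformly in time, the
mean is correct to order $\ve$ (theorem \ref{th-mean}) and the fluctuations have
order $\ve^{1/(2m)}$ (theorem \ref{th-fluct}). For nearest neighbor couplings the
second exponent is $1/4$ without pinning and $1/6$ with pinning, and none of
these rates can be improved (proposition \ref{prop-opt}). The fluctuations also
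decay in time, uniformly in the noise strength. This leads to convergence in
probability in the setting of \cite{JKO}, at fixed macroscopic times and without
the $L^2$ hypothesis (theorem \ref{th-hydro}).

We evolve the observable backwards in time and use the dissipation of its $L^2$
norm, a device used for the Wigner function in \cite{JKO}. Applied also to time
derivatives, it gives bounds that do not grow in time. The fluctuations are
small as soon as no site carries a finite fraction of the energy. For weak noise
this follows from dispersion. For noise of order one we compare the moments of
the chain with those of the same chain driven by a much weaker noise, in the
spirit of the comparison of dissipative and conservative flows in \cite{CKRZ}.

Section \ref{sec-model} defines the model. The kinetic results are stated in
section \ref{sec-wigner} and proved in section \ref{sec-proof}. Section
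\ref{sec-hydro} treats the hydrodynamic scale, and the appendix contains the
deterministic dispersive estimates. We work in dimension one throughout.

\section{The model}\label{sec-model}

The Hamiltonian is
\[
H=\frac12\sum_{y\in\Z}p_y^2+\frac12\sum_{y,y'\in\Z}\alpha(y-y')q_yq_{y'} .
\]
We write $\hat v(k)=\sum_ye^{-2\pi iky}v(y)$ for $k$ in the torus
$\T=[-\frac12,\frac12]$. The hypotheses on $\alpha$ are those of \cite{BOS}.

\begin{assumption}\label{ass}
The sequence $\alpha$ is real, even and exponentially decaying, and
$\alpha(y)\ne0$ for some $y\neq0$. Moreover $\hat\alpha(k)>0$ for $k\ne0$, and
either $\hat\alpha(0)>0$ \emph{(pinning)}, or $\hat\alpha(0)=0$ and
$\hat\alpha''(0)>0$ \emph{(no pinning)}.
\end{assumption}

The dispersion relation $\omega=\sqrt{\hat\alpha}$ is Lipschitz on $\T$. On the
closed interval $[0,1]$ it is analytic and not affine. Let $m(k)$ be the least
$n\ge2$ with $\omega^{(n)}(k)\ne0$, using right derivatives at $0$, and put
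\begin{equation}\label{defm}
m=\max\Big\{m(0)-1,\ \max_{0<k<1}m(k)\Big\}\in[2,\infty).
\end{equation}
For nearest neighbor couplings, $m=2$ without pinning and $m=3$ with pinning.

The generator of the dynamics is the Liouville operator of $H$ plus
$\frac\nu6\sum_zY_z^2$, where $0<\nu\le1$ and
\[
Y_z=(p_z-p_{z+1})\partial_{p_{z-1}}+(p_{z+1}-p_{z-1})\partial_{p_z}
+(p_{z-1}-p_z)\partial_{p_{z+1}} .
\]
In \cite{BOS} one has $\nu=\ve\gamma$. Any fixed upper bound on $\nu$ can be
reduced to $1$ by a change of the time unit. Let $u=(u_1,u_2)$, where
$\hat u_1=\omega\hat q$ and $u_2=p$, and let $\psi=(u_1+iu_2)/\sqrt2$. Then
$H=\|\psi\|^2=\frac12\|u\|^2$. We regard $u$ as a real element of
$\mathfrak h=\ell_2(\Z;\C^2)$, whose scalar product is antilinear on the left.

Consider the orthonormal vectors, both placed in the second component,
\[
e_1=(\delta_1-\delta_{-1})/\sqrt2,\qquad e_2=(2\delta_0-\delta_1-\delta_{-1})/\sqrt6 .
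\]
Let $\Pi_0$ be the projection onto their span, let
$B_0=e_2\ip{e_1,\cdot}-e_1\ip{e_2,\cdot}$, and let $\Pi_z,B_z$ be the translates
by $z$. Then $B_z^*=-B_z$, $B_z^2=-\Pi_z$ and $\sum_z\Pi_z\le3$. The vector field
$Y_z$ is $u\mapsto\sqrt3B_zu$. We have $\hat e_1=-ig_1$ and $\hat e_2=g_2$ with
\[
g_1=\sqrt2\sin(2\pi k),\qquad g_2=\sqrt{8/3}\,\sin^2(\pi k).
\]
Put $\phi=\frac12(g_1^2+g_2^2)$. The dynamics is the linear equation
\begin{equation}\label{sde}
du=Gu\,dt+\sqrt\nu\sum_zB_zu\,dw_z ,
\end{equation}
where the $w_z$ are independent Wiener processes and $G$ is the Fourier
multiplier
\[
G(k)=\omega(k)\Omega-\nu\phi(k)P,\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
P=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Since $\sum_z\Pi_z=2\phi P$, the norm $\|u(t)\|$ is almost surely constant.

In Fourier variables $B_0$ has the kernel $i\sigma(k,k')P$, where
\begin{equation}\label{sigma}
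\begin{split}
\sigma(k,k')&=g_1(k)g_2(k')+g_2(k)g_1(k')\\
&=\tfrac8{\sqrt3}\sin(\pi k)\sin(\pi k')\sin(\pi(k+k')).
\end{split}
\end{equation}
The kernel in \eqref{boltz} is
$R(k,k')=\frac12\big(g_1(k)^2g_2(k')^2+g_2(k)^2g_1(k')^2\big)$. We denote the
integral operator with this kernel by $\cR$, and the collision operator by
$\cC=\cR-\phi$.

Positive constants $c,C$ depend only on $\alpha$ and on their subscripts. Note
that $ck^2\le\phi\le Ck^2$, that $\phi\le C\omega^2$, and that $\sqrt\phi$ is
Lipschitz. Matrices carry the Hilbert--Schmidt norm, and
$\mom X_n=(\E|X|^n)^{1/n}$. Time is always microscopic.

\section{The random Wigner distribution and the Boltzmann equation}
\label{sec-wigner}

Our test functions are $J(x,k)=\int_\R e^{2\pi i\xi x}\hat J(\xi,k)\,d\xi$ with
\[
\|J\|=\int_\R(1+|\xi|)^3\sup_k|\hat J(\xi,k)|\,d\xi<\infty .
\]
No regularity in $k$ is required. For $0<\ve\le1$ define
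\begin{equation}\label{wigner}
\ip{J,W^\ve[\psi]}=\frac\ve2\int_\R d\xi\int_\T dk\;\hat J(\xi,k)\,
\hat\psi(k+\ve\xi/2)^*\,\hat\psi(k-\ve\xi/2),
\end{equation}
and $W^\ve(t)=W^\ve[\psi(t)]$. For real $J$, the expectation of this random
variable is the Wigner distribution of \cite{BOS}. In this section we also admit
bounded functions $J=J(k)$. For these, only $\xi=0$ occurs in \eqref{wigner}, and
$\|J\|=\sup|J|$.

Let $T_t$ and $T_t^0$ be the semigroups on test functions generated by
\[
\frac\ve{2\pi}\omega'\partial_x+\nu\cC\qquad\text{and}\qquad
\frac\ve{2\pi}\omega'\partial_x-\nu\phi .
\]
Thus $\ip{T_tJ,W^\ve(0)}$ is the solution of the Boltzmann equation with initial
datum $W^\ve(0)$, tested against $J$, and $T^0_t$ gives the part that has
suffered no collision. Define the damped wave
$\hat\psi^{\rm d}(t)=e^{-(i\omega+\nu\phi/2)t}\hat\psi_0$, where $\psi_0=\psi(0)$,
and set
\[
\mathcal K_t(J)=\ip{J,W^\ve[\psi^{\rm d}(t)]}-\ip{T_t^0J,W^\ve(0)} .
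\]
Adding $\mathcal K_t$ replaces the phonons that have not collided by this wave.

In the next two theorems $\ve,\nu\in(0,1]$ are arbitrary, $\psi_0$ is any
deterministic element of $\ell_2$, and $K=\ve\|\psi_0\|^2$.

\begin{theorem}\label{th-mean}
For all $t\ge0$,
\begin{equation}\label{mean}
\big|\E\ip{J,W^\ve(t)}-\ip{T_tJ,W^\ve(0)}-\mathcal K_t(J)\big|
\le CK\|J\|\Big(\nu+\frac{\ve^2}\nu\Big)
\end{equation}
and
\begin{equation}\label{corr}
|\mathcal K_t(J)|\le C\|J\|\Big(1+\frac\ve\nu\Big)\,
\ve\int_\T\frac{\ve^2}{\ve^2+k^2}\,|\hat\psi_0(k)|^2\,dk .
\end{equation}
\end{theorem}

\begin{theorem}\label{th-fluct}
Let $Z_t=\ip{J,W^\ve(t)}-\E\ip{J,W^\ve(t)}$ and
\[
\Gamma(t)=\min\big\{\nu^{1/(2m)},\,(1+t)^{-1/(85m)}\big\}.
\]
For all $t\ge0$, $n\ge1$ and $0<\vartheta<1$,
\begin{align}
\mom{Z_t}_n&\le C_nK\|J\|\big(\Gamma(t)+\ve^3\big),\label{fluct}\\
\mom{\,\sup\nolimits_{s\ge t}|Z_s|\,}_n&\le C_{n,\vartheta}K\|J\|
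\big(\Gamma(t)^\vartheta+\ve^3\big).\label{fluctsup}
\end{align}
\end{theorem}

These bounds are linear in the energy. By conditioning they therefore apply to
random data with only a second moment.

\begin{corollary}\label{cor}
Let $\nu=\ve\gamma\le1$. Let $\psi_0$ be independent of the noise, with
$\ve\E\|\psi_0\|^2\le K$. For $0<\vartheta<1$,
\begin{multline*}
\E\sup_{t\ge0}\big|\ip{J,W^\ve(t)}-\ip{T_tJ,W^\ve(0)}\big|\\
\le C_{\gamma,\vartheta}\|J\|\Big(K\ve^{\vartheta/(2m)}
+\ve\int_\T\frac{\ve^2}{\ve^2+k^2}\,\E|\hat\psi_0(k)|^2dk\Big).
\end{multline*}
\end{corollary}

The last term vanishes as $\ve\to0$ if and only if
$\ve\int_{|k|\le L\ve}\E|\hat\psi_0|^2\to0$ for every $L$. This is weaker than
condition (b4) of \cite{BOS}, which reads
\begin{equation}\label{b4}
\lim_{r\to0}\,\limsup_{\ve\to0}\ \ve\int_{|k|<r}\E|\hat\psi_0|^2\,dk=0 .
\end{equation}
For a Schwartz function $J$, the function $T_{\tau/\ve}J$ does not depend on
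$\ve$ and is smooth away from $k=0$. So under \eqref{b4} one may pass to the
limit in $\E\ip{T_{\tau/\ve}J,W^\ve(0)}$, which recovers the theorem of
\cite{BOS}. With pinning, $T_{\tau/\ve}J$ is smooth and
$\mathcal K_{\tau/\ve}(J)=O(\ve^2)$, so \eqref{b4} is not needed.

\begin{proposition}\label{prop-opt}
\emph{(i)} Let $J=J(k)$ be continuous, even and not constant. For suitable
$t$ and $\psi_0$, and all small $\nu$, the left side of \eqref{mean} is at least
$c_JK\nu$.

\emph{(ii)} Suppose that $m=m(k_0)$ for some $k_0\in(0,\frac12)$, and let $J$ be
the indicator function of the arc $[k_0,k_0+\frac12]$. There is $\tau>0$ such
that, for every small $\nu$, some $\psi_0\neq0$ satisfies
$\mom{Z_{\tau/\nu}}_2\ge cK\nu^{1/(2m)}$.
\end{proposition}

The hypothesis of (ii) holds whenever $m(0)\le3$ and $\omega''(\frac12)\ne0$. This
covers generic couplings and all nearest neighbor chains. We do not claim that
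$1/(2m)$ is optimal for the remaining couplings, or for test functions that are
smooth in $k$. The exponent $1/(85m)$ has not been optimized.

\section{Proof of theorems \ref{th-mean} and \ref{th-fluct}}\label{sec-proof}

\subsection{Evolution of quadratic observables}

Fix $\eta\in\R$ and a function $j$ on $\T$ with $|j|\le1$. Put
$k_\pm=k\pm\eta/2$, $\omega_\pm=\omega(k_\pm)$, $\sigma_\pm=\sigma(k_\pm,k'_\pm)$,
and similarly for $\phi$ and $G$. Let
\[
\delta=\omega_+-\omega_-,\qquad \bphi=\tfrac12(\phi_++\phi_-),\qquad h=\nu+|\eta| .
\]
By \eqref{wigner} it suffices to study
\[
Q_j(\psi)=\int_\T j(k)\,\hat\psi(k_+)^*\hat\psi(k_-)\,dk
\]
and then to integrate over $\xi=\eta/\ve$. We assume $0<|\eta|\le\eta_0$, with
$\eta_0$ small and depending only on $\alpha$. Then $\bphi$ is comparable to
$k^2+\eta^2$. The final estimates extend to $\eta=0$ by continuity. The range
$|\eta|>\eta_0$ contributes at most $CK\|J\|\ve^3$ to \eqref{mean},
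\eqref{fluct} and \eqref{fluctsup}, because $|Q_j(\psi)|\le\|\psi\|^2$.

To a bounded $2\times2$ matrix function $a$ we associate the operator $A$ with
\[
\ip{v,Au}=\int_\T\hat v(k_+)^*a(k)\hat u(k_-)\,dk .
\]
Let $j_e,j_o$ be the even and odd parts of $j$. For real $u$ we have
$Q_j(\psi)=\frac12\ip{u,A_0u}$, where $a_0=j_eI+ij_o\Omega$. Thus $a_0$ takes
values in the commutative algebra $\mathcal V=\operatorname{span}\{I,\Omega\}$.
We denote by $a^\perp$ the component of a matrix orthogonal to $\mathcal V$.

Define $A_t$ by $\ip{v(0),A_tu(0)}=\E\ip{v(t),A_0u(t)}$, where $u$ and $v$ solve
\eqref{sde} with the same noise. This evolution contracts the operator norm. By
It\^o's formula, $\dot A=G^*A+AG+\nu\sum_zB_z^*AB_z$. Hence $A_t$ has a symbol
$a_t$, which solves
\begin{equation}\label{symbol}
\dot a=\cG a+2\nu\bphi\,\rho\,P,\qquad \cG a=G_+^*a+aG_-,\qquad
\rho=\cR_\eta a_{22}/\bphi .
\end{equation}
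Here $\cR_\eta g(k)=\frac12\int\sigma_+\sigma_-g(k')\,dk'$. In components,
\begin{equation}\label{comp}
\begin{aligned}
\dot a_{11}&=-\omega_+a_{21}-\omega_-a_{12},\\
\dot a_{12}&=-\omega_+a_{22}+\omega_-a_{11}-\nu\phi_-a_{12},\\
\dot a_{21}&=\omega_+a_{11}-\omega_-a_{22}-\nu\phi_+a_{21},\\
\dot a_{22}&=\omega_+a_{12}+\omega_-a_{21}-2\nu(\bphi-\cR_\eta)a_{22}.
\end{aligned}
\end{equation}
The symmetry $a(-k)=a(k)^T$ is preserved. On even functions $\cR_0=\cR$. By
\eqref{sigma} we have $\sigma^2\le4\phi(k)\phi(k')$ and, with
$\mathfrak s(k)=\sin^2(\pi k)$,
\[
\sigma_+\sigma_-=\tfrac{64}3\big(\mathfrak s(k)-\mathfrak s(\tfrac\eta2)\big)
\big(\mathfrak s(k')-\mathfrak s(\tfrac\eta2)\big)
\big(\mathfrak s(k+k')-\mathfrak s(\eta)\big).
\]
Consequently
\begin{equation}\label{Rbounds}
\begin{gathered}
|\cR_\eta g|\le2\bphi\int\sqrt{\phi_+\phi_-}\,|g|,\\
|(\cR_\eta-\cR_0)g|\le C\eta^2\Big(\bphi\|g\|_\infty+\int\bphi|g|\Big).
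\end{gathered}
\end{equation}
We also record the elementary bounds
\begin{equation}\label{taylor}
\begin{gathered}
|\bphi-\phi|\le C\eta^2,\qquad|\phi_+-\phi_-|\le C|\eta|\bphi^{1/2},\\
|\delta-\eta\omega'|\le C|\eta|^3+C|\eta|\,1_{|k|\le|\eta|}.
\end{gathered}
\end{equation}
Since $e^{t\cG}v=e^{tG_+^*}ve^{tG_-}$, lemma \ref{lem-app}(i) in the appendix gives
\begin{equation}\label{free}
\begin{aligned}
|e^{t\cG}v|&\le Ce^{-c\nu\bphi t}|v|&&\text{for every matrix }v,\\
|(e^{t\cG}v)^\perp|&\le C\nu\bphi^{1/2}e^{-c\nu\bphi t}|v|&&\text{for }v\in\mathcal V .
\end{aligned}
\end{equation}

The commutator $[A,B_0]$ has the kernel $i(\sigma_-a(k)P-\sigma_+Pa(k'))$ at
$(k_+,k'_-)$. Since $\int\sigma^2dk'=2\phi$, its squared Hilbert--Schmidt norm is
\begin{equation}\label{dir}
\begin{split}
\cD(a)={}&2\int\big(\phi_-|a_{12}|^2+\phi_+|a_{21}|^2\big)dk\\
&+\iint|\sigma_-a_{22}(k)-\sigma_+a_{22}(k')|^2dk\,dk' .
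\end{split}
\end{equation}
The double integral equals $4\int a_{22}^*(\bphi-\cR_\eta)a_{22}$. In particular
$\bphi-\cR_\eta$ is a bounded nonnegative operator on $L^2(\T)$, so that
$\|(\bphi-\cR_\eta)a_{22}\|_2^2\le C\cD(a)$. From \eqref{comp},
\begin{equation}\label{diss}
\frac d{dt}\|a\|_2^2=-\nu\cD(a).
\end{equation}
The derivatives $\dot a$ and $\ddot a$ also solve \eqref{comp}. Their initial
values are $O(h)$, because $a_0$ commutes with $\Omega$. Therefore
\begin{equation}\label{apriori}
\begin{gathered}
|a|\le C,\qquad\nu\int_0^\infty\cD(a)\,dt\le C,\\
|\dot a|\le Ch,\qquad\nu\int_0^\infty\big(\cD(\dot a)+\cD(\ddot a)\big)dt\le Ch^2 .
\end{gathered}
\end{equation}
For functions of time we put $\|g\|_*^2=\nu\int_0^\infty|g_t|^2dt$.

\begin{lemma}\label{lem-symbol}
The following bounds hold, the first two for almost every $k$.
\begin{enumerate}[\rm(i)]
\item $\|\dot\rho\|_*+|\eta|\,\|\rho\|_*\le Ch$ and
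$|\eta|\,\|a\|_*\le C(h+|\eta|\bphi^{-1/2})\le C$.
\item $\sup_t|a_t^\perp|+\bphi^{1/2}\|a^\perp\|_*\le Ch$.
\item If $\nu t\ge1$, then $\|\dot a_t\|_2\le Ch(\nu t)^{-1/4}$ and
$\cD(a_t)\le C(\nu t)^{-1/4}$.
\end{enumerate}
\end{lemma}

\emph{Proof.} (i) We use three combinations of \eqref{comp}:
\begin{align}
\dot a_{11}+\dot a_{22}&=\delta(a_{12}-a_{21})-2\nu(\bphi-\cR_\eta)a_{22},\label{E1}\\
(\omega_++\omega_-)(a_{11}-a_{22})&=(\partial_t+\nu\phi_-)a_{12}
+(\partial_t+\nu\phi_+)a_{21},\label{E2}\\
(\omega_-^2-\omega_+^2)a_{22}&=\omega_+(\partial_t+\nu\phi_-)a_{12}
-\omega_-(\partial_t+\nu\phi_+)a_{21}.\label{E3}
\end{align}
Equation \eqref{E1} and the time derivative of \eqref{E2} determine
$\dot a_{22}$. Since
$\sqrt{\phi_+\phi_-}/(\omega_++\omega_-)\le C\min_\pm\sqrt{\phi_\pm}$, we obtain
from \eqref{Rbounds} and \eqref{dir}
\[
|\dot\rho|^2\le4\Big(\int\sqrt{\phi_+\phi_-}\,|\dot a_{22}|\Big)^2
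\le C\big(h^2\cD(a)+\cD(\dot a)+\cD(\ddot a)\big).
\]
Next fix a closed interval $\cI\subset(0,\frac12)$ on which $\omega'\ne0$. If
$\eta_0$ is small, then $|\omega_+^2-\omega_-^2|\ge c|\eta|$ and $\phi_\pm\ge c$ on
$\cI$. So \eqref{E3} gives
\[
\eta^2\int_\cI|a_{22}|^2\le C\big(\cD(\dot a)+\nu^2\cD(a)\big).
\]
As $g_1,g_2$ are linearly independent on every interval,
$\int_\cI\sigma_-^2dk'\ge c\phi_-$. Restricting the double integral in
\eqref{dir} to $k'\in\cI$, we get
\[
|\rho|^2\le C\int\phi_-|a_{22}|^2\le C\cD(a)+C\int_\cI|a_{22}|^2 .
\]
Together with \eqref{apriori}, these three displays prove the bounds on $\rho$.
Duhamel's formula for \eqref{symbol}, with \eqref{free} and Young's inequality,
yields
\begin{equation}\label{duh}
\begin{aligned}
\nu\int_0^t|a_s|^2ds&\le C\min\{\nu t,1/\bphi\}+C\|\rho\|_*^2,\\
\nu\int_0^t|\dot a_s|^2ds&\le Ch^2\min\{\nu t,1/\bphi\}+C\|\dot\rho\|_*^2 .
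\end{aligned}
\end{equation}
The first line completes the proof of (i).

(ii) We have $\cG I=-\delta\Omega-2\nu\bphi P$, and hence
\[
\partial_t(a-\rho I)=\cG(a-\rho I)-\delta\rho\,\Omega-\dot\rho\,I .
\]
The initial value and the source lie in $\mathcal V$. By \eqref{free},
\[
|a_t^\perp|\le C\nu\bphi^{1/2}\Big(e^{-c\nu\bphi t}
+\int_0^te^{-c\nu\bphi(t-s)}\big(|\eta\rho_s|+|\dot\rho_s|\big)ds\Big).
\]
Now use (i), with the Schwarz inequality for the supremum and Young's inequality
for $\|\cdot\|_*$.

(iii) Integrate the second line of \eqref{duh} over $k$. Since $\|\dot a_t\|_2$
is nonincreasing, $\nu t\|\dot a_t\|_2^2\le Ch^2(\nu t)^{1/2}$. If $|\eta|\le\nu$,
the bound on $\cD$ follows from $\nu\cD(a)\le2\|a\|_2\|\dot a\|_2$. If
$|\eta|\ge\nu$, then $\|\rho\|_*\le C$, and the first line of \eqref{duh} gives in
the same way $\cD(a_t)\le C\|a_t\|_2^2\le C(\nu t)^{-1/2}$. \qed

\subsection{Proof of theorem \ref{th-mean}}

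By the symmetry of $a$ we can write $a=f_eI+if_o\Omega+a^\perp$ with a scalar
function $f=f_t(k)$, where $f_0=j$. Lemma \ref{lem-symbol}(ii) gives
\[
|\E Q_j(\psi(t))-Q_{f_t}(\psi_0)|\le Ch\|\psi_0\|^2 .
\]
Let $\mathcal B=i\eta\omega'+\nu\cC$. It generates a contraction semigroup on
$L^\infty(\T)$ and on $L^2(\T)$. Put
\[
b_t=e^{t\mathcal B}j,\qquad D_t=e^{(i\delta-\nu\bphi)t}-e^{(i\eta\omega'-\nu\phi)t}.
\]
The Boltzmann term in \eqref{mean} corresponds to $Q_{b_t}(\psi_0)$, and
$\mathcal K_t$ corresponds to $Q_{D_tj}(\psi_0)$. For $|k|>|\eta|$ we have
$|D_t|\le C\eta^2ht\,e^{-c\nu k^2t}$ by \eqref{taylor}. Thus, for all $k$ and $t$,
\begin{equation}\label{Dbound}
|D_t|\le C\,\frac h\nu\,\frac{\eta^2}{\eta^2+k^2}.
\end{equation}
This is trivially true for $|\eta|>\eta_0$ as well. The last fraction is at most
$C(1+\xi^2)\ve^2/(\ve^2+k_\pm^2)$ for either sign, so the Schwarz inequality
gives \eqref{corr}.

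Since $h\le h^2/\nu\le2(1+\xi^2)(\nu+\ve^2/\nu)$, estimate \eqref{mean} will
follow from
\begin{equation}\label{goal}
\|f_t-b_t-D_tj\|_\infty\le Ch^2/\nu .
\end{equation}

\emph{Step 1: decay for the Boltzmann equation.} Let $b^{(i)}_t=\int g_i^2b_t$,
so that $\cR b=\frac12(g_1^2b^{(2)}+g_2^2b^{(1)})$. We claim that
\begin{equation}\label{L1}
\nu\int_0^\infty|b_t^{(i)}|\,dt\le Ch^2/\eta^2,\qquad i=1,2 .
\end{equation}
Integrate the formula
\begin{equation}\label{bduh}
b_t=e^{(i\eta\omega'-\nu\phi)t}j
+\nu\int_0^te^{(i\eta\omega'-\nu\phi)s}\,\cR b_{t-s}\,ds
\end{equation}
against $g_i^2$. In the last term $e^{i\eta\omega's}$ may be replaced by
$\cos(\eta\omega's)$, since $\omega'$ is odd and the other factors are even. For
finite $t_1$, the number $S=\max_i\nu\int_0^{t_1}|b^{(i)}|\,dt$ therefore obeys
\[
S\le2+S\max_i\int_\T g_i^2\int_0^\infty\nu\phi\,e^{-\nu\phi s}
|\cos(\eta\omega's)|\,ds\,dk .
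\]
Use $|\cos|\le1-\frac12\sin^2$ and $\int g_i^2=1$. The double integral is at most
\[
1-\int_\T g_i^2\,\frac{\eta^2\omega'^2}{\nu^2\phi^2+4\eta^2\omega'^2}\,dk
\le1-c\,\frac{\eta^2}{h^2},
\]
which proves \eqref{L1}.

Apply this to $\tilde b_t=e^{t\mathcal B}g_i^2$. As $g_i^2\le2\phi$ and
$|\tilde b|\le C$, formula \eqref{bduh} gives, uniformly in $k$,
\begin{equation}\label{dual}
\nu\int_0^\infty|\tilde b_t|\,dt\le Ch^2/\eta^2,\qquad\|\tilde b\|_*\le Ch/|\eta| .
\end{equation}

\emph{Step 2: the gain term.} The function $a_{22}=f_e+a_{22}^\perp$ is even, so
\eqref{comp} gives
\begin{equation}\label{feq}
\begin{split}
\dot f={}&(i\delta-\nu\bphi)f+\nu\cR f+\nu(\cR-\bphi)a^\perp_{22}\\
&+\nu(\cR_\eta-\cR_0)a_{22}-\tfrac i2\nu(\phi_+-\phi_-)a_{12}^\perp .
\end{split}
\end{equation}
By \eqref{Rbounds} and \eqref{taylor} this has the form
$\dot f=\mathcal Bf+\nu\cC a_{22}^\perp+r_1+r_2$, with
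\[
\int_\T\sup_t|r_1|\,dk\le C\eta^2,\qquad|r_2|\le C\nu|\eta|\bphi^{1/2}|a^\perp| .
\]
The operator $\mathcal B$ is symmetric for the bilinear pairing. Hence
\[
\int g_i^2(f_t-b_t)\,dk=\int_0^t\!\!\int\tilde b_{t-s}\,
\big(\nu\cC a_{22}^\perp+r_1+r_2\big)_s\,dk\,ds .
\]
By \eqref{dual} and lemma \ref{lem-symbol}(ii), the terms $r_1$ and $r_2$
contribute at most $Ch^2/\nu$ and $Ch^2$. For the remaining term use the Schwarz
inequality for the form $\mathcal E(g)=-\int g^*\cC g$, which satisfies
$0\le\mathcal E(g)\le2\int\phi|g|^2$. We have
$2\nu\int_0^\infty\mathcal E(\tilde b)\,dt\le\|\tilde b_0\|_2^2$, and
$\nu\int_0^\infty\mathcal E(a^\perp_{22})\,dt\le Ch^2$ by lemma
\ref{lem-symbol}(ii). So this term contributes at most $Ch$. We conclude that
\[
|\cR(f_t-b_t)|\le C\phi\,h^2/\nu .
\]

\emph{Step 3: conclusion.} Now \eqref{feq} reads
$\dot f=(i\delta-\nu\bphi)f+\nu\cR b+r_3$, where
\[
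|r_3|\le C\bphi h^2+C\nu\eta^2\int\bphi|a|\,dk'
\]
by step 2, \eqref{Rbounds} and lemma \ref{lem-symbol}(ii). By the Schwarz
inequality and lemma \ref{lem-symbol}(i),
\[
\int_0^te^{-\nu\bphi(t-s)}|r_3|\,ds
\le C\frac{h^2}\nu+C\eta^2\bphi^{-1/2}\int\bphi\,\|a\|_*\,dk'\le C\frac{h^2}\nu .
\]
Subtracting \eqref{bduh} from Duhamel's formula for $f$, we obtain
\[
f_t-b_t-D_tj=\nu\int_0^tD_{t-s}\,\cR b_s\,ds+O(h^2/\nu).
\]
By \eqref{Dbound} and \eqref{L1} the first term on the right is
$O(h^3/\nu)$. This proves \eqref{goal}. \qed

\subsection{Delocalization}

We normalize $\|u_0\|=1$, where $u_0=u(0)$, and put $M(u)=\sup_z\|\Pi_zu\|$. The
solution is the sum of a coherent and a scattered part (compare \cite{KOR}),
\[
\uc(t)=e^{tG}u_0,\qquad\us(t)=\sqrt\nu\sum_z\int_0^te^{(t-s)G}B_zu(s)\,dw_z(s).
\]

\begin{lemma}\label{lem-scat}
For all $t\ge0$, $n\ge1$, $k\in\T$ and deterministic $v$ with $\|v\|\le1$,
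\begin{gather*}
\mom{\widehat{\us}(t,k)}_n\le C_n\min\{1,\sqrt{\nu t}\},\\
\mom{\ip{v,\us(t)}}_n+\mom{M(\us(t))}_n\le C_n\nu^{1/(2m)} .
\end{gather*}
\end{lemma}

\emph{Proof.} We may take $n\ge4$. We apply the Burkholder--Davis--Gundy
inequality, using that $\sum_z\|\Pi_zu(s)\|^2\le3$ almost surely. Since
$|\widehat{B_zu}|^2\le2\phi\|\Pi_zu\|^2$, lemma \ref{lem-app}(i) bounds the
bracket of $\widehat{\us}(t,k)$ by $C\int_0^t\nu\phi e^{-c\nu\phi s}ds$. The
bracket of $\ip{v,\us(t)}$ is at most $3\nu\int_0^tM(e^{sG^*}v)^2ds$, and lemma
\ref{lem-app}(ii) applies. The bracket of $\Pi_y\us(t)$ is at most
\[
\nu\int_0^t\sum_z\|\Pi_{y-z}e^{(t-s)G}\Pi_0\|^2\,\|\Pi_zu(s)\|^2\,ds .
\]
By Young's inequality and lemma \ref{lem-app}(iii), this function of $y$ has norm
at most $C\nu^{1/m}$ in $\ell_2$, hence also in $\ell_{n/2}$. Therefore
$\sum_y\E\|\Pi_y\us(t)\|^n\le C_n\nu^{n/(2m)}$. \qed

\medskip
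The next lemma replaces the smallness of $\nu$ by the length of the time interval.

\begin{lemma}\label{lem-deloc}
If $t\ge\nu^{-4}$, then $\mom{M(u(t))}_n\le C_nt^{-1/(17m)}$ for every $n\ge1$.
\end{lemma}

\emph{Proof.} Let $n$ be even, let $v$ solve \eqref{sde} with $v(0)=e_i$, and put
$\Phi(s)=\E\,v(s)^{\otimes n}$. By It\^o's formula,
\[
\dot\Phi=(\mathbf H-\nu\mathbf S)\Phi,\qquad
\mathbf H=\sum_{l=1}^n(\omega\Omega)^{(l)},\qquad
\mathbf S=-\frac12\sum_z\Big(\sum_{l=1}^nB_z^{(l)}\Big)^2,
\]
where $(l)$ indicates the tensor factor. Both operators are bounded on
$\mathfrak h^{\otimes n}$, $\mathbf H$ is skew-adjoint, and $\mathbf S\ge0$.

\emph{Step 1: comparison with a weaker noise.} Put $\mu=t^{-1/4}\le\nu$ and
$L=\mu^{-2}$. Given $s_0\geq0$, let $\dot\Psi=(\mathbf H-\mu\mathbf S)\Psi$ with
$\Psi(s_0)=\Phi(s_0)$. Then
\begin{align*}
\frac d{ds}\|\Phi-\Psi\|^2&\le-2\mu\|\mathbf S^{1/2}(\Phi-\Psi)\|^2
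+2\nu\|\mathbf S^{1/2}(\Phi-\Psi)\|\,\|\mathbf S^{1/2}\Phi\|\\
&\le\frac{\nu^2}{2\mu}\|\mathbf S^{1/2}\Phi\|^2
=-\frac\nu{4\mu}\frac d{ds}\|\Phi\|^2 .
\end{align*}
With $s_1=s_0+L$ it follows that
\begin{equation}\label{nash}
\|\Phi(s_1)\|^2\le2\|\Psi(s_1)\|^2
+\mu^{-1}\big(\|\Phi(s_0)\|^2-\|\Phi(s_1)\|^2\big).
\end{equation}
Let $v'$ be obtained from $v(s_0)$ by running the chain with noise strength $\mu$
for the time $L$, and let $v''$ be an independent copy of $v'$. Then
$\|\Psi(s_1)\|^2=\E\ip{v'',v'}^n$. Condition on $v''$ and $v(s_0)$, and apply
lemma \ref{lem-scat} with $\mu$ in place of $\nu$. With lemma \ref{lem-app}(i) for
the coherent part, this gives
\[
\mom{\ip{v'',v'}}_n\le C_n\mu^{1/(2m)}
+C\Big(\int_\T e^{-c\mu\phi L}\mom{\hat v(s_0,k)}_n^2\,dk\Big)^{1/2}.
\]
As $\hat e_i$ is bounded, $\mom{\hat v(s_0,k)}_n\le C_n$ by lemma \ref{lem-scat}.
So the last term is at most $C_n(\mu L)^{-1/4}\le C_n\mu^{1/(2m)}$. Now
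\eqref{nash} becomes
\[
(1+\mu)\|\Phi(s_0+L)\|^2\le\|\Phi(s_0)\|^2+\mu\,C_n\mu^{n/(2m)} .
\]
Iterate this $\lfloor t/L\rfloor=\lfloor\mu^{-2}\rfloor$ times. Since
$\|\Phi\|$ is nonincreasing,
\begin{equation}\label{Phi}
\|\Phi(t)\|^2\le(1+\mu)^{-\lfloor\mu^{-2}\rfloor}+C_n\mu^{n/(2m)}\le C_nt^{-n/(8m)} .
\end{equation}

\emph{Step 2: duality.} The reflection $\Theta(u_1,u_2)=(-u_1,u_2)$ fixes $e_i$,
commutes with $B_z$ and anticommutes with $\Omega$. Hence $\Theta^{\otimes n}$
conjugates $\mathbf H-\nu\mathbf S$ to its adjoint. Let $\Sigma_z$ be translation
by $z$, and $V_z=\ip{\Sigma_ze_i,u(t)}$. For every even $n$,
\begin{equation}\label{Vz}
\E V_z^n=\E\ip{\Sigma_zv(t),\Theta u_0}^n\le\|\Phi(t)\|\le C_nt^{-n/(16m)} .
\end{equation}

\emph{Step 3: summation over $z$.} Write $y$ also for multiplication by the
lattice coordinate. The commutator $[y,G]$ is bounded, because $G(k)$ is
Lipschitz, and $\sum_z\|[y,B_z]v\|^2\le C\|v\|^2$. So \eqref{sde} is well posed in
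the corresponding weighted space. By It\^o's formula, the process
$\Xi=1+\|yv\|^2$ has drift at most $C\Xi^{1/2}$, and its bracket grows at rate at
most $C\Xi$. Thus $\frac d{ds}\E\Xi^2\le C(\E\Xi^2)^{3/4}$, and H\"older's
inequality gives
\[
\sum_y\mom{v(t,y)}_4\le C\big(\E\,\Xi(t)^2\big)^{1/4}\le Ct .
\]
By the identity in \eqref{Vz} with $n=4$ and Young's inequality,
$\sum_z\mom{V_z}_4^2\le Ct^2$. Therefore, for even $n\ge4$,
\[
\sum_z\E V_z^n\le\sum_z\mom{V_z}_4^2\,\mom{V_z}_{2n-4}^{n-2}
\le C_nt^{2-(n-2)/(16m)} .
\]
Add the cases $i=1,2$. This proves the lemma for large even $n$, and hence for
all $n$. \qed

\subsection{Proof of theorem \ref{th-fluct}}

Again let $\|u_0\|=1$, and let $n\ge2$. The process $\ip{u(s),A_{t-s}u(s)}$ is a
martingale. Hence $X_t=2Q_j(\psi(t))-2\E Q_j(\psi(t))$ satisfies
\begin{equation}\label{mart}
X_t=\sqrt\nu\sum_z\int_0^t\ip{u(s),[A_{t-s},B_z]u(s)}\,dw_z(s).
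\end{equation}
Put $N=[A_s,B_0]$. Up to a phase, $[A_s,B_z]$ is the translate of $N$. Since
$(1-\Pi_0)N(1-\Pi_0)=0$,
\[
|\ip{u,Nu}|\le\|\Pi_0u\|\big(\|\Pi_0Nu\|+\|\Pi_0N^*u\|+\|N\|\,\|\Pi_0u\|\big).
\]
Square and sum over translations. Either use $\|N\|^2\le\cD(a_s)$, or bound the
first factor by $M(u)$ and use Parseval's identity. For unit vectors $u$ we get
\begin{equation}\label{qv}
\sum_z|\ip{u,[A_s,B_z]u}|^2\le C\min\Big\{\cD(a_s),\ M(u)^2\int F_s|\hat u|^2dk\Big\},
\end{equation}
where
$F_s=\sum_i\big(|\widehat{Ne_i}|^2+|\widehat{N^*e_i}|^2\big)+2\|N\|^2\phi$.
Expanding the commutator, we see that
\[
\int F_s\,dk\le4\cD(a_s),\qquad
F_s(k)\le C\phi(k)+C\eta^2\big(|a_s(k_+)|^2+|a_s(k_-)|^2\big).
\]
Let $\Lambda_s=\mom{\int F_{t-s}|\hat u(s)|^2dk}_n$. Clearly $\Lambda_s\le C$. By
lemma \ref{lem-scat} and Minkowski's inequality,
\[
\Lambda_s\le C\int F_{t-s}\,e^{-c\nu\phi s}|\hat u_0|^2dk+C_n\cD(a_{t-s}).
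\]
Now \eqref{apriori} and the bound $|\eta|\,\|a\|_*\le C$ give
\begin{equation}\label{Lambda}
\nu\int_0^t\Lambda_s\,ds\le C_n\qquad\text{for all }t .
\end{equation}
From \eqref{mart}, \eqref{qv} and the Burkholder--Davis--Gundy inequality, for any
$s_0\in[0,t]$,
\begin{equation}\label{master}
\mom{X_t}_n^2\le C_n\nu\int_0^{s_0}\cD(a_{t-s})\,ds
+C_n\nu\int_{s_0}^t\mom{M(u(s))}_{2n}^2\,\Lambda_s\,ds .
\end{equation}

First take $s_0=0$. By lemma \ref{lem-scat}, \eqref{Lambda} and lemma
\ref{lem-app}(ii),
\[
\mom{X_t}_n^2\le C_n\nu\int_0^\infty M(\uc(s))^2ds+C_n\nu^{1/m}\le C_n\nu^{1/m}.
\]
If $t\le4$ or $\nu\le t^{-1/20}$, this already gives
\begin{equation}\label{Xt}
\mom{X_t}_n\le C_n\Gamma(t).
\end{equation}
Otherwise take $s_0=t^{1/5}$, so that $\nu^{-4}\le s_0\le t/2$ and $\nu t\ge2$.
By lemmas \ref{lem-symbol}(iii) and \ref{lem-deloc}, the right side of
\eqref{master} is at most $C_n(t^{-1/20}+t^{-2/(85m)})$. So \eqref{Xt} holds in
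all cases, and integration over $\xi$ gives \eqref{fluct}.

The coefficients of \eqref{sde} are bounded, so
$\mom{X_s-X_{s'}}_n\le C_n|s-s'|^{1/2}$ for $s,s'\in[l,l+1]$. Fix
$\vartheta'=(1+\vartheta)/2$. Interpolation with \eqref{Xt} bounds the same
quantity by $C_n\Gamma(l)^{\vartheta'}|s-s'|^{(1-\vartheta')/2}$. For large $n$ and
$l\ge t$, Kolmogorov's continuity estimate yields
\[
\mom{\,\sup\nolimits_{[l,l+1]}|X|\,}_n\le C_{n,\vartheta}\Gamma(l)^{\vartheta'}
\le C_{n,\vartheta}\Gamma(t)^\vartheta(1+l)^{-(\vartheta'-\vartheta)/(85m)} .
\]
For large $n$ the $n$-th powers are summable over $l=t,t+1,\dots$. This proves
\eqref{fluctsup}. \qed

\subsection{Proof of proposition \ref{prop-opt}}

Here $\eta=0$, $j=J$ and $\mathcal K_t=0$.

(i) We have $\dot a_0=2\nu(\cC J)P$, and $\cC J\not\equiv0$. At a fixed time $t$,
\begin{align*}
a_{22}(t)-b_t&=\nu\,\cC J\int_0^t\big(2\cos^2(\omega s)-1\big)ds+O(\nu^2)\\
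&=\nu\,\cC J\,\frac{\sin(2\omega t)}{2\omega}+O(\nu^2).
\end{align*}
If $q(0)=0$, the error in \eqref{mean} is
$\frac\ve2\int(a_{22}(t)-b_t)|\hat\psi_0|^2$. Take $t$ small, and $\hat p(0)$
supported in a symmetric set on which $\cC J\ge c_J$. Such a set exists because
$\int\cC J=0$.

(ii) Put $\kappa=\nu^{1/m}$ and $t=\tau/\nu$ with $\tau\le1$. Let
$\psi_0=\psi'+\psi''$, where
\[
\hat\psi'=\kappa^{-1/2}1_{[k_0,k_0+\kappa]},\qquad
\hat\psi''=i\kappa^{-1/2}1_{[k_0-\kappa,k_0]} .
\]
Let $v=v'+v''$ be the corresponding solution without noise, so that $A_0v=v'$.
The sequence $\mathsf B(u,\tilde u)=(\ip{u,B_z\tilde u})_z$ has $\ell_2$ norm at
most $\sqrt3\min\{M(u)\|\tilde u\|,\|u\|M(\tilde u)\}$. Write $A=A_{t-s}$. By
\eqref{mart},
\[
\E X_t^2=4\nu\int_0^t\E\|\mathsf B(Au(s),u(s))\|^2ds .
\]
We decompose
\begin{align*}
\mathsf B(Au,u)-\mathsf B(v',v'')={}&\mathsf B(A\us,\us)+\mathsf B(A\us,\uc)\\
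&+\mathsf B(A\uc,u-v)+\mathsf B(A\uc-A_0v,v).
\end{align*}
The vectors $\uc,A\uc,v$ have $M\le C\|\hat u_0\|_{L^1}\le C\sqrt\kappa$. Moreover
$\|A-A_0\|+\|\uc-v\|\le C\tau$. By lemma \ref{lem-scat},
$\mom{M(\us)}_4\le C\sqrt\kappa$ and $\mom{\|\us\|}_4\le C\sqrt\tau$. Hence the
right side has mean square norm at most $C\tau\kappa$.

Let $\varphi=2\pi k_0y-\omega(k_0)s$. For $s\le t$ we have $\kappa^ms\le\tau$. So,
if $|2\pi y-\omega'(k_0)s|\le c_1/\kappa$, Taylor's formula gives
\[
\psi'(s,y)=\sqrt\kappa\,\big(e^{i\varphi}+O(c_1+\tau)\big),\quad
\psi''(s,y)=\sqrt\kappa\,\big(ie^{i\varphi}+O(c_1+\tau)\big).
\]
The momenta are $\sqrt2$ times the imaginary parts. Thus, when $z-1,z,z+1$ lie in
this range,
\[
\ip{v',B_zv''}=-2\kappa\big(g_1(k_0)g_2(k_0)+O(c_1+\tau)\big),
\]
and $g_1(k_0)g_2(k_0)\ne0$. Fix a small $c_1$. Then
$\|\mathsf B(v',v'')\|^2\ge c\kappa$, with $c$ independent of small $\tau$. For
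small $\tau$ we conclude that $\E X_t^2\ge c\tau\kappa$. \qed

\section{Extension to the hydrodynamic scale}\label{sec-hydro}

Now let $\ve\to0$, and let $\nu=\nu_\ve\in(0,1]$ satisfy $\ve/\nu\to0$. A fixed
noise strength is allowed. Without pinning, put
\[
\beta=\frac32,\qquad\theta_\ve=\frac{\sqrt{8\nu}}{(c_s\ve)^{3/2}},\qquad
c_s=\frac{\omega'(0+)}{2\pi}.
\]
With pinning, put
\[
\beta=2,\qquad\theta_\ve=\frac1{\ve^2(\kappa_0/\nu+\nu)},\qquad
\kappa_0=\frac1{4\pi^2}\int_\T\frac{\omega'^2}\phi\,dk .
\]
In both cases $\ve\theta_\ve\to\infty$. The initial data may be random,
independent of the noise. We assume that $\ve\|\psi_0\|^2$ is tight and that, in
probability,
\begin{enumerate}[(c1)]
\item $\frac\ve2\sum_yg(\ve y)|\psi_0(y)|^2\to\int g\,d\mu_0$ for all
$g\in C_0(\R)$, with a finite measure $\mu_0$;
\item $\ve\int_{k^2\le L\ve/\nu}|\hat\psi_0|^2dk\to0$ for every $L$.
\end{enumerate}
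Condition (c2) follows from \eqref{b4}, which in turn follows from the hypothesis
$\sup_\ve\int(\ve\E|\hat\psi_0|^2)^2dk<\infty$ of \cite{JKO}.

\begin{theorem}\label{th-hydro}
Let $\mu_\tau$ solve $\partial_\tau\mu=-(-\partial_x^2)^{\beta/2}\mu$ with initial
datum $\mu_0$. For every test function $J$ with $\int(1+|\xi|)^3\sup_k|\hat J|\,d\xi<\infty$,
and all $0<\tau_0<\tau_1$,
\[
\sup_{\tau_0\le\tau\le\tau_1}\Big|\ip{J,W^\ve(\tau\theta_\ve)}
-\iint J(x,k)\,\mu_\tau(dx)\,dk\Big|\longrightarrow0
\]
in probability.
\end{theorem}

\emph{Proof.} By \eqref{fluctsup} we may replace $W^\ve$ by its conditional
expectation given $\psi_0$. Fix $\xi\ne0$, put $\eta=\ve\xi$, and let $a_t$ be as in
section \ref{sec-proof}.

\emph{Step 1: local equilibrium.} Let $\bar a_t=\frac12\int\operatorname{tr}a_t\,dk$.
Along any sequence with $\ve\to0$ and $\nu t\to\infty$, lemma
\ref{lem-symbol}(iii) gives $\cD(a_t)+\|\dot a_t\|_2\to0$. By \eqref{dir}, the
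functions $a_{12}$, $a_{21}$ and $a_{22}(k)-a_{22}(k')$ tend to zero in measure.
By \eqref{E2}, so does $a_{11}-a_{22}$. As $a$ is bounded,
\begin{equation}\label{loceq}
\|a_t-\bar a_tI\|_{L^1}\to0 .
\end{equation}

\emph{Step 2: a closed equation.} Following the moments method of Mellet
\cite{Me}, we test \eqref{symbol} against a solution of the adjoint equation
without gain term,
\[
U=2\nu\bphi\int_0^\infty e^{sG_+}Pe^{sG_-^*}ds,\qquad G_+U+UG_-^*=-2\nu\bphi P .
\]
Since $G_++G_-^*=\delta\Omega-2\nu\bphi P$, lemma \ref{lem-app}(i) gives $|U|\le C$
and $|U-I|\le C|\eta|/(\nu\bphi)$. Hence $U\to I$ in $L^1$. Solving the four linear
equations for the entries of $U$, we find
\[
U_{22}=\frac1{1+\chi},\qquad
\chi=\frac{(\omega_+^2-\omega_-^2)^2}{2\nu^2\bphi\,(\phi_-\omega_+^2+\phi_+\omega_-^2)} .
\]
By \eqref{symbol},
\begin{equation}\label{moment}
\frac d{dt}\,\frac12\int\operatorname{tr}(U^Ta)\,dk=-\int\zeta\,a_{22}\,dk,
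\end{equation}
where $\zeta=\nu(\bphi-\cR_\eta1)+\nu\cR_\eta(1-U_{22})$. The function
$\bphi-\cR_\eta1$ is $O(\eta^2)$. Its integral is
$1-\frac23\cos2\pi\eta-\frac13\cos4\pi\eta=\phi(\eta)$. Thus
$\|\zeta\|_\infty\le C\lambda$ and $\int\zeta=\lambda(1+o(1))$, where
\[
\lambda=\nu\phi(\eta)+\nu\int_\T\frac{\bphi\chi}{1+\chi}\,dk .
\]

We compute $\lambda$ using $\phi(k)\sim4\pi^2k^2$ and
$|\omega_+^2-\omega_-^2|\le C|\eta k|$. With pinning, $\nu^2\bphi\chi/\eta^2$ is
bounded and tends to $\omega'^2/\phi$, while $\chi\to0$ for $k\ne0$. Hence
$\lambda\sim4\pi^2\eta^2(\nu+\kappa_0/\nu)$.

Without pinning, the term $\nu\phi(\eta)$ and the region $|k|\le|\eta|$ contribute
$O(\nu\eta^2)$. For $|k|>|\eta|$ substitute $k=k_*x$, where
$k_*^2=c_s|\eta|/(2\pi\nu)$ and $|\eta|\ll k_*\ll1$. Then $\chi\le Cx^{-4}$ and
$\chi\to x^{-4}$. By dominated convergence,
\[
\lambda\sim4\pi^2\nu k_*^3\int_\R\frac{x^2\,dx}{1+x^4}
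=\frac{(2\pi c_s|\eta|)^{3/2}}{\sqrt{8\nu}} .
\]

In both cases $\lambda\theta_\ve\to|2\pi\xi|^\beta$. Integrating \eqref{moment} and
using \eqref{loceq}, we obtain
$\bar a_t=\int j-\lambda\int_0^t\bar a_s\,ds+o(1)$, uniformly for
$t\le\tau_1\theta_\ve$. By Gronwall's inequality, $\bar a_t=\ell_t+o(1)$ with
$\ell_t=e^{-\lambda t}\int j$.

\emph{Step 3: pointwise bound in $k$.} Since $\lambda=o(|\eta|)$,
\[
\partial_t(a-\ell I)=\cG(a-\ell I)+2\nu\cR_\eta(a_{22}-\ell)\,P+O(|\eta|).
\]
Apply Duhamel's formula on $[t/2,t]$, with \eqref{free}, \eqref{Rbounds} and steps
1 and 2. Uniformly in $k$ and in $t\in[\tau_0\theta_\ve,\tau_1\theta_\ve]$,
\[
|a_t(k)-\ell_tI|\le Ce^{-c\nu k^2t}+\frac{C|\eta|}{\nu k^2}+o(1).
\]
For $k^2\ge L\ve/\nu$ the right side is at most $C|\xi|/L+o(1)$. The remaining
wave numbers carry no energy in the limit, by (c2). Letting $L\to\infty$, we find
that
\[
\ve\,\E\big[Q_j(\psi(\tau\theta_\ve))\,\big|\,\psi_0\big]
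-e^{-\tau|2\pi\xi|^\beta}\Big(\int j\Big)\,\ve\sum_ye^{2\pi i\xi\ve y}|\psi_0(y)|^2
\]
tends to zero in probability, uniformly in $\tau\in[\tau_0,\tau_1]$. This
difference is bounded by $2\ve\|\psi_0\|^2\sup|j|$. So we may take
$j=\hat J(\xi,\cdot)$ and integrate over $\xi$. Finally, apply (c1) to the functions
$e^{-\tau(-\partial_x^2)^{\beta/2}}\int J\,dk$, $\tau\in[\tau_0,\tau_1]$, which form
a compact subset of $C_0(\R)$. \qed

\begin{remark}\rm
At each $\tau>0$, the same limit holds for $J=J(x)$ when $|\psi(y)|^2$ is replaced
by the local energy used in \cite{JKO},
\[
\mathfrak e_y=\tfrac12p_y^2-\tfrac14\sum_{y'}\alpha(y-y')(q_y-q_{y'})^2
+\tfrac12\hat\alpha(0)q_y^2 .
\]
Indeed,
\[
\sum_ye^{2\pi i\eta y}\big(\mathfrak e_y-|\psi(y)|^2\big)
=\int_\T\frac{\delta^2-\hat\alpha(\eta)+\hat\alpha(0)}{4\omega_+\omega_-}\,
\hat u_1(k_+)^*\hat u_1(k_-)\,dk .
\]
The fraction is $O(\eta^2/(\eta^2+k^2))$. Without pinning one uses here that
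$\hat\alpha(k_+)+\hat\alpha(k_-)-\hat\alpha(k_+-k_-)=O(|k_+k_-|)$. By lemma
\ref{lem-scat}, given the initial datum,
$\E|\hat u(t,k)|^2\le C|\hat u_0(k)|^2+C\|u_0\|^2$. So by (c2) the difference,
multiplied by $\ve$, tends to zero in probability.
\end{remark}

\section{Appendix}

We use van der Corput's lemma \cite[Ch.~VIII]{St} in the following form. If a
smooth real phase satisfies $|\varphi^{(n)}|\ge\lambda$ on an interval, with
$n\ge2$, then its integral $\int e^{i\varphi}$ over any subinterval has modulus at
most $C_n\lambda^{-1/n}$. An amplitude multiplies such a bound by its supremum plus
its total variation.

\begin{lemma}\label{lem-app}
Let assumption \ref{ass} hold, and let $0<\nu\le1$.
\begin{enumerate}[\rm(i)]
\item $|e^{sG(k)}|\le Ce^{-c\nu\phi s}$ and
$|(e^{sG(k)})^\perp|\le C\nu\sqrt\phi\,e^{-c\nu\phi s}$ for $s\ge0$.
\item $\nu\int_0^\infty M(e^{sG}v)^2ds\le C\nu^{1/m}\|v\|^2$, and the same holds
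for $G^*$.
\item $\nu\int_0^\infty\big(\sum_y\|\Pi_ye^{sG}\Pi_0\|^4\big)^{1/2}ds\le C\nu^{1/m}$.
\end{enumerate}
\end{lemma}

\emph{Proof.} (i) Write $G=\omega(\Omega-2\zeta P)$, where
$\zeta=\nu\phi/(2\omega)\le C\nu\sqrt\phi$. For a small constant $c_1$, the form
$|v|^2+c_1\zeta v_1v_2$ on $\R^2$ is comparable to $|v|^2$. Along
$\dot v=(\Omega-2\zeta P)v$ its derivative is at most $-c\zeta|v|^2$. This gives the
first bound. By the Cayley--Hamilton theorem,
$e^{sG}=x_0I+x_1(\Omega-2\zeta P)$, where $x_1$ is an entry of $e^{sG}$. This gives
the second bound.

For (ii) and (iii) note that $G^*=\Theta G\Theta$, that
$\frac d{ds}\|e^{sG}v\|^2=-\nu\sum_z\|\Pi_ze^{sG}v\|^2$, and that by (i)
\begin{equation}\label{l2}
\sum_y\|\Pi_ye^{sG}\Pi_0\|^2\le C\int\phi^2e^{-c\nu\phi s}dk\le C(1+\nu s)^{-5/2}.
\end{equation}
These facts settle the case where $\nu$ is bounded below. So we may assume
$\zeta\le\frac12$.

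Put $\varrho=\sqrt{1-\zeta^2}$. Diagonalization gives
$e^{sG}=\sum_\pm e^{\pm is\omega}E_\pm(s,k)$, with
\[
E_\pm=\frac12\Big(I\mp\frac i\varrho\big(\Omega+\zeta(I-2P)\big)\Big)
\exp\Big\{-\frac{\nu\phi s}2\Big(1\pm\frac{i\zeta}{1+\varrho}\Big)\Big\}.
\]
Cover $\T\setminus\{0\}$ by the intervals $\cI=\pm[\kappa,2\kappa]$, where
$\kappa=\frac14,\frac18,\dots$. The function $\phi/\omega$ is smooth on $[0,1]$.
Hence the supremum and the total variation on $\cI$ are at most
$Ce^{-c\nu\kappa^2s}$ for $E_\pm$, and at most $C\kappa$ for $g_i$.

We claim that, for all $y$ and all subintervals $\cI'\subset\cI$,
\begin{equation}\label{osc}
\Big|\int_{\cI'}e^{2\pi iky\pm is\omega}\,dk\Big|\le C(\kappa s)^{-1/m}.
\end{equation}
For small $\kappa$, \eqref{defm} gives $|\omega''|\ge c\kappa^{m-1}$ on $\cI$. The
integral is then at most
\[
C\kappa\min\{1,(s\kappa^{m+1})^{-1/2}\}\le C\kappa(s\kappa^{m+1})^{-1/m}.
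\]
The finitely many other intervals split into finitely many pieces, on each of
which $|\omega^{(n)}|\ge c$ for some $2\le n\le m$. This proves \eqref{osc}.

Summing over the intervals,
\[
\|\Pi_ye^{sG}\Pi_0\|\le C\sum_\kappa\kappa^2(\kappa s)^{-1/m}\le Cs^{-1/m}.
\]
With \eqref{l2}, the integrand in (iii) is at most $Cs^{-1/m}(1+\nu s)^{-5/4}$.
This proves (iii).

For (ii) we use the $TT^*$ argument of Strichartz estimates. Given a measurable
function $y(s)$ with integer values, define $\mathsf T:L^2(\cI)\to L^2(0,\infty)$ by
\[
(\mathsf T\hat v)(s)=\int_\cI e^{2\pi iky(s)\pm is\omega}g_i(k)E_\pm(s,k)\hat v(k)\,dk .
\]
By \eqref{osc}, the kernel of $\mathsf T\mathsf T^*$ is bounded by
$C\kappa^2(\kappa|s-s'|)^{-1/m}e^{-c\nu\kappa^2|s-s'|}$. Schur's test gives
$\nu\|\mathsf T\|^2\le C(\nu\kappa)^{1/m}$, uniformly in $y(\cdot)$. Summing the
norms over the intervals, the signs and $i$, and optimizing over $y(\cdot)$, we
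obtain (ii). \qed

\begin{thebibliography}{99}

\bibitem{BP} G. Bal, O. Pinaud, \emph{Self-averaging of kinetic models for waves in
random media}, arXiv:0711.3920.

\bibitem{BBO} G. Basile, C. Bernardin, S. Olla, \emph{Momentum conserving model with
anomalous thermal conductivity in low dimensional systems}, Phys. Rev. Lett.
\textbf{96} (2006), 204303.

\bibitem{BB} G. Basile, A. Bovier, \emph{Convergence of a kinetic equation to a
fractional diffusion equation}, Markov Process. Related Fields \textbf{16} (2010).

\bibitem{BOS} G. Basile, S. Olla, H. Spohn, \emph{Energy transport in stochastically
perturbed lattice dynamics}, Arch. Ration. Mech. Anal. \textbf{195} (2010);
arXiv:0805.3012.

\bibitem{Be} C. Bernardin, \emph{Hydrodynamics for a system of harmonic oscillators
perturbed by a conservative noise}, Stochastic Process. Appl. \textbf{117} (2007).

\bibitem{Bu} M. Butz, \emph{Dynamical self-averaging for a lattice Schr\"odinger
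equation with weak random potential}, arXiv:1312.6979.

\bibitem{Ch} T. Chen, \emph{Convergence in higher mean of a random Schr\"odinger to a
linear Boltzmann evolution}, arXiv:math-ph/0407037.

\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik, A. Zlato\v s, \emph{Diffusion
and mixing in fluid flow}, Ann. of Math. \textbf{168} (2008).

\bibitem{GK} Y. Gu, T. Komorowski, \emph{Gaussian fluctuations from random
Schr\"odinger equation}, arXiv:2005.14591.

\bibitem{HLTT} L. Harris, J. Lukkarinen, S. Teufel, F. Theil, \emph{Energy transport
by acoustic modes of harmonic lattices}, arXiv:math-ph/0611052.

\bibitem{JKO09} M. Jara, T. Komorowski, S. Olla, \emph{Limit theorems for additive
functionals of a Markov chain}, Ann. Appl. Probab. \textbf{19} (2009).

\bibitem{JKO} M. Jara, T. Komorowski, S. Olla, \emph{Superdiffusion of energy in a
chain of harmonic oscillators with noise}, Comm. Math. Phys. \textbf{339} (2015);
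arXiv:1402.2988.

\bibitem{KO} T. Komorowski, S. Olla, \emph{Ballistic and superdiffusive scales in
macroscopic evolution of a chain of oscillators}, arXiv:1506.06465.

\bibitem{KOR} T. Komorowski, S. Olla, L. Ryzhik, \emph{Asymptotics of the solutions
of the stochastic lattice wave equation}, arXiv:1203.2979.

\bibitem{KOS} T. Komorowski, S. Olla, M. Simon, \emph{The hydrodynamic limit for the
energy transport in a stochastically perturbed harmonic chain of oscillators},
arXiv:2609.11229.

\bibitem{KS} T. Komorowski, \L. St\c{e}pie\'n, \emph{Long time, large scale limit of
the Wigner transform for a system of linear oscillators in one dimension},
arXiv:1108.0086.

\bibitem{Me} A. Mellet, \emph{Fractional diffusion limit for collisional kinetic
equations: a moments method}, Indiana Univ. Math. J. \textbf{59} (2010).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

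\end{thebibliography}
\end{document}
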